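# Photon Spheres in Time-Dependent Spherically Symmetric Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known general theorems on the existence, number and radius of photon spheres assume a static or stationary gravitational field. In this work we remove that assumption in spherical symmetry. First, every asymptotically flat black hole with complete null infinity that obeys the dominant energy condition has an unstable photon sphere, whatever its time dependence. Neither convergence to a final state nor regularity of the horizon is assumed. Second, under the same energy condition, every photon that fails to escape has time-averaged radius at most $3M_f$, where $M_f$ is the final Bondi mass. The constant is sharp. Third, for time-periodic spacetimes the periodic photon spheres have total topological charge $w=-1$ for black holes and $w=0$ for horizonless objects, provided a period-doubling type is included in the count. The static counting rules are recovered as a special case.

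## I. Introduction

Photon spheres shape the images of black holes [1] and control their high-frequency ringdown [2]. It is therefore important to know which spacetimes must contain them, how many there are, and where they lie.

For time-independent fields these questions are well understood. Cunha, Berti and Herdeiro showed that the light rings of horizonless objects come in pairs [3]. Cunha and Herdeiro showed that those of a stationary black hole have total charge $-1$ [4], and Wei reformulated this charge for photon spheres [5]. Using curvatures of the optical geometry [6], Qiao, Su and Huang classified static spherical spacetimes by the number $n$ of photon spheres and by $w=n_{\rm stable}-n_{\rm unstable}$ [7]. They found $n$ odd and $w=-1$ with a horizon, and $n$ even and $w=0$ without one, leaving one class of naked singularities undetermined. Xie and Qiao studied that class further [8]. On the location, Hod proved $r\le 3M$ for the innermost photon sphere of a static black hole [9]. Yang and Lü proved it for the outermost one under the null energy condition [10].

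Real black holes form, accrete and radiate. The local equation of an evolving photon surface is known [11–14]. It has been solved analytically or numerically for Vaidya metrics [12, 15, 16] and studied in dust collapse [17]. Koga *et al.* characterized a dynamical photon sphere by null geodesics that reach timelike infinity, and constructed it for Vaidya black holes that are static at early and late times [16]. To our knowledge, there is no general existence theorem, mass bound or counting rule in the time-dependent case. Continuity suggests a borderline photon between capture and escape, but it does not show that this photon is complete or stays at bounded radius.

In the current work we prove all three kinds of result. Existence and the mass bound hold for arbitrary time dependence. The count holds for periodic time dependence. Our tools are the monotonicity of the Hawking mass [18, 19], maximizing rays in Lorentzian geometry [20], Mawhin's continuation method [21], and a balance law derived below. That photon spheres are the fastest way around a static black hole is an observation of Hod [22], and it motivates our existence proof.

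Section II sets up the geometry. Sections III, IV and V treat existence, radius and number. Section VI notes an observational consequence, and Section VII concludes.

## II. Geometric Approach to Time-Dependent Photon Spheres

We use units $G=c=1$ and Bondi coordinates,
$$
ds^2=g_2+r^2d\Omega^2,\qquad g_2=-e^{2\beta}\mu\,du^2-2e^{\beta}du\,dr,\qquad \mu=1-\frac{2m}{r}. \tag{1}
$$
The functions $\beta(u,r)$ and $m(u,r)$ are smooth on an exterior region $E=\{u>u_-,\ r>r_-(u)\}$, where $r_-\ge0$ is continuous and $\mu>0$. Subscripts $u,v,r,s$ on functions denote partial derivatives. Set
$$
\alpha=e^\beta\sqrt\mu,\qquad F=e^\beta\mu,\qquad L=\partial_r,\qquad N=\partial_u-\tfrac12F\partial_r .
$$
The vectors $L$ and $N$ generate the outgoing and ingoing radial light rays.

**Assumptions.** Sections III and IV use two hypotheses.

- **(A1)** We have $m\ge0$, and $\beta\to0$, $m\to M(u)<\infty$ as $r\to\infty$. Thus $u$ is Bondi time. Since it extends to $+\infty$, null infinity is future complete.
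- **(A2)** Einstein's equations hold with the dominant energy condition.

This is the usual setting for spherical collapse [18, 19]. No decay in time is assumed.

Three of Einstein's equations read
$$
\begin{aligned}
\beta_r&=4\pi r\,T(L,L),\\
m_r&=4\pi r^2\left[e^{-\beta}T(L,N)+\tfrac12\mu T(L,L)\right],\\
Nm&=-4\pi r^2\left[e^{-\beta}T(N,N)+\tfrac12\mu T(L,N)\right].
\end{aligned}\tag{2}
$$
By (A2), the three stress components here are non-negative. Hence
$$
0\le\tfrac12r\mu\beta_r\le m_r,\qquad Nm\le0. \tag{3}
$$
It follows that $\beta\le0$, $F\le1$ and $m\le M(u)$. Following ingoing rays backwards shows that $M(u)$ is non-increasing. We write $M_f$ for its limit. If $M(u)\le M_1$ and $r>2M_1$, integrating (3) gives
$$
-\beta\le\frac{2M_1}{r-2M_1}. \tag{4}
$$
In particular, $\mu\ge1/2$ and $\beta\ge-1$ for $r\ge4M_1$.

**Photon orbits.** The metric $ds^2/r^2$ is the product of the unit sphere and
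$$
\hat g=g_2/r^2 .
$$
Null geodesics are conformally invariant. So the non-radial ones are exactly the lifts of timelike geodesics of $\hat g$, and the angle $\phi$ swept by the photon equals the $\hat g$-length. The affine parameter is proportional to $\int r^2d\phi$. From now on, "length" means $\hat g$-length.

With a dot for $d/du$, the length Lagrangian is
$$
\mathcal L=\frac1r\sqrt{e^\beta(F+2\dot r)}. \tag{5}
$$
Define the radial rapidity $\eta$, a shifted rapidity $y$, and a function $\kappa$ by
$$
e^{2\eta}=1+\frac{2\dot r}{F},\qquad y=\eta+\tfrac12\ln\mu,\qquad \kappa=F\left(\frac1r-\frac{\alpha_r}{\alpha}\right).
$$
Note that $\eta\dot r\ge0$. The momentum is $\partial\mathcal L/\partial\dot r=e^{-y}/r$, and the Euler–Lagrange equation is
$$
\dot y=\kappa+\dot r\left(\frac1r-\beta_r\right). \tag{6}
$$
Equivalently,
$$
\dot r=\tfrac12F\,(e^{2\eta}-1),\qquad \dot\eta=\tfrac12\kappa\,(1+e^{2\eta})-\frac{\mu_u}{2\mu}. \tag{7}
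$$

For a static metric, $\kappa$ is the geodesic curvature $\kappa_g$ of Refs. [6, 7]. At a zero of $\kappa$, the linearization of (7) is $\delta\ddot r=-\mathcal K\,\delta r$, where $\mathcal K=-F\kappa_r$ is the optical Gaussian curvature.

The rotations of a solution of (7) sweep out a photon surface in the sense of Ref. [11]. We call it a **photon sphere** if, to the future, it stays in $E$ at bounded radius and $\phi\to\infty$. In Refs. [6, 7], instability is characterized by the absence of conjugate points. We apply the same criterion to the geodesic of $\hat g$, and speak of *radial* conjugate points.

## III. The Existence of Photon Spheres

Call an event $p\in E$ **late** if its ingoing radial ray $r=r_p(u)$ stays in $E$ for all $u\ge u(p)$, with $r_p\ge r_*$ for some $r_*>0$. The existence of a late event is the only sense in which we assume a black hole. If there is a regular event horizon at $u=\infty$, every exterior event whose ingoing ray meets it at positive radius is late.

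> **Theorem 1.** Assume (A1) and (A2). Through every late event there passes a future-complete null geodesic that stays in $E$ at bounded radius, winds infinitely often, and has no radial conjugate points. It has an unbounded radial Jacobi field. Thus it generates an unstable photon sphere.

Set $u(p)=0$, and label each ingoing ray by $v=r|_{u=0}-r_p(0)$. These rays obey $\dot r=-F/2\in[-\frac12,0)$. Those with $v\ge0$ stay at or above $r_p$, exist for all $u\ge0$, and fill the causal future of $p$. That future is therefore the quadrant $u,v\ge0$, and its causal order is the coordinatewise order. On it $r\ge r_*$, $r_v>0$, and
$$
\hat g=-\frac{2F\sigma}{r^2}\,du\,dv,\qquad \sigma=\frac{r_v}{\mu}. \tag{8}
$$
We first show that little angle can be swept near either boundary of the quadrant.

### A. Lengths in the Infinite Distance Limit

Consider a timelike curve with $r\ge r_0$ that lasts a Bondi time $\Delta u$. By (5), $\mathcal L^2\le(1+2\dot r)/r^2$, so $\int\mathcal L^2du\le\Delta u/r_0^2+2/r_0$. The Cauchy–Schwarz inequality gives
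$$
\text{length}\le1+\frac{\Delta u}{r_0}. \tag{9}
$$

### B. Lengths in the Near Horizon Limit

Equations (2) imply
$$
(rF)_r=e^\beta-8\pi r^2T(L,N)\le e^\beta .
$$
Together with $N\ln r_v=-F_r/2$, they also give the Raychaudhuri equation
$$
N\ln\sigma=-\frac{8\pi r}{F}\,T(N,N)\le0 .
$$
Hence $\sigma\le K$ on the quadrant, where $K$ is the finite supremum of $1/\mu$ on $\{u=0,\ v\ge0\}$. It follows that
$$
\partial_v(rF)\le e^\beta r_v=\sigma F\le\frac K{r_*}\,rF .
$$
Since $r(u,v)\ge r(u,0)$, for $0\le v\le V$ we obtain
$$
F(u,v)\le e^{KV/r_*}F(u,0)=-2e^{KV/r_*}\,\dot r_p(u).
$$
By (8) and Cauchy–Schwarz, every causal curve in $\{u\ge U,\ 0\le v\le V\}$ satisfies
$$
(\text{length})^2\le\frac{4KV}{r_*^2}\,e^{KV/r_*}\,\big[r_p(U)-r_p(\infty)\big]. \tag{10}
$$
For fixed $V$, this bound is finite and tends to zero as $U\to\infty$.

### C. Construction of the Photon Sphere

Fix $R>\max\{r_p(0),4M(0)\}$, and let $\Gamma(u)$ be the curve $r=R$. Let $d$ be the Lorentzian distance of $\hat g$. By (4), $\alpha\ge1/4$ on $\Gamma$. Therefore
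$$
d(p,x)\ge\frac{U}{4R}\quad\text{for every $x$ in the causal future of }\Gamma(U). \tag{11}
$$
The length of $\Gamma$ is infinite, so (10) shows that $v\to\infty$ along it.

Causal diamonds in the quadrant are compact rectangles. By the Avez–Seifert theorem [20], a timelike geodesic $\gamma_j$ of maximal length joins $p$ to $\Gamma(j)$ for each integer $j\ge1$. Pass to a subsequence whose initial directions converge. Let $\gamma$ be the future-inextendible causal geodesic with the limiting direction.

The points $\Gamma(j)$ leave every compact set, so $\gamma_j\to\gamma$ on compact parameter intervals. By lower semicontinuity of $d$, every initial segment of $\gamma$ is maximizing. Since $\gamma$ leaves every compact rectangle, at least one of $u,v$ is unbounded along it. We show that both are.

**The limit does not escape.** Suppose $u\le u_1$ on $\gamma$. Then $v\to\infty$, and $r\ge r_p(0)+v-u_1/2\to\infty$. So there are points $z_j\in\gamma_j$ with $u(z_j)\le u_1+1$ and $r(z_j)\to\infty$. By (9), the length of $\gamma_j$ up to $z_j$ is at most $A=1+(u_1+1)/r_*$.

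Fix $U>u_1+1$, and let $x_j$ be the point of $\gamma_j$ with $u=U$. Between $z_j$ and $x_j$ we have $r\ge r(z_j)-U/2$. For large $j$, this piece has length at most $2$ by (9), and $x_j$ lies in the future of $\Gamma(U)$. Maximality and (11) give $U/(4R)\le A+2$. This is false for large $U$.

**The limit is not captured.** Suppose $v\le v_1$ on $\gamma$. Then there are points $z_j\in\gamma_j$ with $v(z_j)\le v_1+1$ and $u(z_j)\to\infty$. By (10), the length up to $z_j$ is at most a constant $A'$.

Fix $U$, and choose $V>\max\{v_1+1,\,v(\Gamma(U))\}$. For large $j$, the curve $\gamma_j$ reaches $v=V$ at a point $x_j$ in the future of $\Gamma(U)$. By (10), the length between $z_j$ and $x_j$ tends to zero. Hence $U/(4R)\le A'+1$, which is again false for large $U$.

**Conclusion.** Both $u$ and $v$ tend to infinity along $\gamma$. So $\gamma$ is timelike and eventually enters the future of every $\Gamma(U)$. Since it is maximizing, (11) shows that its length is infinite. Its lift therefore winds infinitely often, and is affinely complete because $r\ge r_*$. Its radius is bounded by Theorem 2, whose proof does not use this section.

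A maximizing timelike geodesic has no conjugate points in its interior [20]. The radial Jacobi equation has the form $\xi''=q(\phi)\xi$, and so it has a solution that is positive for large $\phi$. If $\int^\infty\xi^{-2}d\phi$ diverges, replace $\xi$ by the solution $\xi\int^\phi\xi^{-2}$, for which the corresponding integral converges. A solution with convergent integral is unbounded. This proves Theorem 1. ∎

## IV. The Radius of Photon Spheres

Call a non-radial photon **non-escaping** if it solves (7) in $E$ for all $u\ge u_0$. A photon that reaches null infinity does so at finite $u$, and every photon sphere with $u\to\infty$ is non-escaping. The next theorem does not require a horizon.

> **Theorem 2.** Assume (A1) and (A2). Every non-escaping photon has bounded radius, and
> $$\limsup_{U\to\infty}\frac1U\int_{u_0}^{U}r\,du\le3M_f. \tag{12}$$
> Moreover, $\limsup_{u\to\infty}r\le480M_f$. If the metric and the orbit have a common period in $u$, equality in (12) holds only if $r\equiv3M_f$ and the metric is Schwarzschild for $r\ge3M_f$.

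The Schwarzschild photon sphere attains (12). We have not tried to optimize the constant $480$.

### A. A Balance Law

Let $k=\partial_u/\alpha+e_2$, where $e_2$ is a unit vector tangent to the symmetry sphere. This vector is null. Appendix A derives the exact identity
$$
\partial_uD+\partial_rQ=1-\Sigma, \tag{13}
$$
where
$$
\begin{aligned}
Q&=r^2\kappa=e^\beta\left(r-3m+rm_r-r^2\mu\beta_r\right),\\
D&=r^2\beta_r-r\ln\mu\ \ge0,\\
\Sigma&=1-e^\beta+8\pi r^2e^\beta\,T(k,k)\ \ge0 .
\end{aligned}
$$
In the static case, (13) is equivalent to the identity used by Yang and Lü [10].

Along a photon orbit, (6) gives
$$
Q-D\dot r=\frac{d}{du}\left(r^2y-\frac{r^2}2\right)-2r\eta\dot r .
$$
Integrating (13) from the orbit out to a fixed radius $R$, we find
$$
\frac d{du}\left[\int_r^RD\,ds+\frac{r^2}2-r^2y\right]+r+2r\eta\dot r+\int_r^R\Sigma\,ds=R-Q(u,R). \tag{14}
$$
Both the radial motion of the photon and the matter outside it enter with a favourable sign.

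### B. The Boundary Term

No pointwise decay of the matter has been assumed, so we average the right side of (14) over $R$. Let $M(u)\le M_1$ and $4M_1\le R_1<R_2$. Put $\Lambda=\ln(R_2/R_1)$, and let $\langle\cdot\rangle$ be the average over $[R_1,R_2]$ with measure $dR/(\Lambda R)$.

By (3),
$$
R-Q\le R|\beta|+3m+Rm_r,\qquad |\beta(u,R)|\le4\int_R^\infty\frac{m_s}{s}\,ds .
$$
Exchanging the order of integration gives $\langle R|\beta|\rangle\le4M_1/\Lambda$. Also $\langle Rm_r\rangle\le M_1/\Lambda$. Hence
$$
\langle R-Q\rangle\le c,\qquad c=\left(3+\frac5\Lambda\right)M_1. \tag{15}
$$
Define
$$
I=\Big\langle\int_r^RD\,ds\Big\rangle\ge0,\qquad B=I+\frac{r^2}2-r^2y .
$$
As long as the photon has $r\le R_1$, equations (14) and (15) give
$$
\dot B+r+2r\eta\dot r\le c. \tag{16}
$$

Appendix B deduces the following from (16).

> **Lemma.** Suppose $M(u)\le M_1$ for $u\ge u_1$, and let $\rho>0$ satisfy $\rho\ge240M_1$. If a non-escaping photon has $r\le\rho$ at time $u_1$, then $r<2\rho$ at all later times.

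In particular, a non-escaping photon has $r\le r_{\max}$ for some constant $r_{\max}$.

### C. The Time Average

Fix $u_1$, put $M_1=M(u_1)$, and take $R_1\ge\max\{r_{\max},4M_1\}$. At any time $U\ge u_1$ with $y\le1$ we have $B\ge-r_{\max}^2$. Then (16) yields
$$
\int_{u_1}^U(r-c)\,du\le B(u_1)+r_{\max}^2 .
$$

For general $U$, let $U'$ be the last time in $[u_1,U]$ with $y\le1$, or $U'=u_1$ if there is none. On $(U',U]$ we have $2e^{-\beta}\dot r=e^{2y}-\mu>2$, so $r$ is increasing. Where $r>c\ge3M_1$, inequality (4) then gives $\dot r>e^{-2}$. The time spent there is at most $e^2r_{\max}$, and so
$$
\int_{U'}^U(r-c)\,du\le e^2r_{\max}^2 .
$$
Thus $\int_{u_1}^U(r-c)\,du$ is bounded above uniformly in $U$, and the left side of (12) is at most $c$. Letting $\Lambda\to\infty$ and $u_1\to\infty$ proves (12).

For any $\delta>0$, there is therefore a time $u_1$ with $M(u_1)\le M_f+\delta$ and $r(u_1)\le240(M_f+\delta)$. The Lemma gives $\limsup r\le480M_f$.

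### D. The Case of Equality

In the periodic case $M(u)=M$ is constant. Denote the mean over a period by a bar. Average (14) over a period, apply (15), and let $\Lambda$ and then $R_1$ tend to infinity. This gives
$$
\bar r+\overline{2r\eta\dot r}+\overline{\int_r^\infty\Sigma\,ds}\le3M .
$$
If $\bar r=3M$, then $r\equiv3M$, and $\Sigma=0$ for $r\ge3M$. Hence $\beta=0$ there.

By (7), $\bar Q(3M)=0$, and by (13), $\bar Q_r=1$. So $\bar Q=r-3M$, which reads $r\,(\bar m-M)_r=3(\bar m-M)$. Since $\bar m$ is bounded, $\bar m=M$. Since $m\le M$, we conclude that $m=M$. This completes the proof of Theorem 2. ∎

## V. Distribution of Stable and Unstable Photon Spheres

Now let $\beta$ and $\mu>0$ be smooth and $\tau$-periodic in $u$ on a strip $r_-<r<r_+\le\infty$. No field equation, energy condition or asymptotic flatness is needed for the count.

The acceleration of a tangentially moving photon is governed by
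$$
h=\kappa-\frac{\mu_u}{2\mu}.
$$
We assume that there are radii $a<b$ in the strip such that $h>0$ for $r\ge b$, and that the inner end is of one of two types.

- **Case I.** $h<0$ for $r\le a$.
- **Case II.** $h>0$ for $r\le a$; the functions $\beta_u$ and $\mu_u/\mu$ are bounded there; and $\alpha/r\to\infty$ uniformly as $r\to r_-$.

A regular centre belongs to Case II. If Einstein's equations hold, (2) gives
$$
h=\frac Fr-\frac{F_r}2-\pi rF\,T(L,L)-\frac{4\pi r}{F}\,T(N,N).
$$
So under the null energy condition, a non-degenerate horizon belongs to Case I. Here non-degenerate means that $F\to0$ uniformly while $F_r$ stays above a positive constant.

Let $\Phi$ be the map that advances $(r,\eta)$ by one period. It preserves area in the canonical variables $(r,e^{-y}/r)$, so $\det D\Phi=1$ at a fixed point. A $\tau$-periodic photon sphere is non-degenerate if $\operatorname{tr}D\Phi\ne2$. There are then three types:

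- **stable** (elliptic), with $|\operatorname{tr}D\Phi|<2$;
- **unstable** (hyperbolic), with $\operatorname{tr}D\Phi>2$;
- **flip** (period-doubling), with $\operatorname{tr}D\Phi\le-2$.

> **Theorem 3.** The fixed points of $\Phi$ form a compact set, and the degree of $\Phi-\mathrm{id}$ is $w=-1$ in Case I and $w=0$ in Case II. In particular, Case I always has a $\tau$-periodic photon sphere. If all $\tau$-periodic photon spheres are non-degenerate, their number $n$ is finite and
> $$n_{\rm stable}+n_{\rm flip}-n_{\rm unstable}=w. \tag{17}$$
> Hence $n$ is odd in Case I and even in Case II.

*Proof.* Write (7) as $\dot x=X(u,x)$ with $x=(r,\eta)$. Following Ref. [21], consider $\dot x=\lambda X(u,x)$ for $0<\lambda\le1$. We first confine its $\tau$-periodic solutions to a compact set independent of $\lambda$.

At an extremum of $r$ we have $\eta=0$ and $\ddot r=\lambda^2Fh$. Hence $a<\max r<b$ in both cases, and $\min r>a$ in Case I. The quantity $\mathcal E=(\alpha/r)\cosh\eta$ satisfies
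$$
\frac{d\ln\mathcal E}{du}=\frac{\alpha_u}{\alpha}-\lambda\,\frac{\mu_u}{2\mu}\tanh\eta .
$$
The right side is uniformly bounded on the orbits. At the maximum of $r$, the value $\mathcal E=\alpha/r$ is also uniformly bounded. So $\mathcal E$ is uniformly bounded over the whole period. In Case II this keeps $r$ away from $r_-$. In both cases it then bounds $|\eta|$.

Next define
$$
G(\lambda,x_0)=\int_0^\tau X\big(u,x(u;\lambda,x_0)\big)\,du,\qquad0\le\lambda\le1,
$$
on the open set where the solution exists up to time $\tau$. For $\lambda>0$, its zeros are the periodic solutions, and $G(1,\cdot)=\Phi-\mathrm{id}$. The mean of $\mu_u/\mu$ vanishes, so $\bar\kappa=\bar h$ and
$$
G(0,\cdot)=\frac\tau2\Big(\bar F(r)\,(e^{2\eta}-1),\ \ \bar h(r)\,(1+e^{2\eta})\Big).
$$
The zero set of $G$ is therefore compact, and the Brouwer degree does not depend on $\lambda$. Up to positive factors in each component, $G(0,\cdot)$ is the map $(r,\eta)\mapsto(\eta,\bar h(r))$. Its degree is
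$$
w=-\tfrac12\big[\operatorname{sgn}\bar h(b)-\operatorname{sgn}\bar h(a)\big].
$$
Finally, a non-degenerate fixed point contributes $\operatorname{sgn}\det(D\Phi-1)=\operatorname{sgn}(2-\operatorname{tr}D\Phi)$. This gives (17). ∎

**Static spacetimes.** A static metric has every period, and the compact set above can be chosen independently of $\tau$. For small $\tau$, all $\tau$-periodic solutions are constant, because $\dot x$ has zero mean and $|\ddot x|\le C|\dot x|$. They are the ordinary photon spheres. They are stable for $\mathcal K>0$ and unstable for $\mathcal K<0$, and none is of flip type. Thus (17) reproduces every determined entry of the classification in Ref. [7].

**The flip type occurs.** Take a static metric with a stable photon sphere at $r_0$, and put $\omega^2=\mathcal K(r_0)$. Add $\epsilon\chi(r)\cos2\omega u$ to $\beta$, where $\chi$ has compact support and equals $(r-r_0)^2$ near $r_0$. The circle $r=r_0$ remains an orbit, and
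$$
\delta\ddot r+\big(\omega^2+2\epsilon F(r_0)^2\cos2\omega u\big)\,\delta r=0 .
$$
This is Mathieu's equation at its principal resonance. For $\tau=\pi/\omega$ and small $\epsilon\ne0$, it has $\operatorname{tr}D\Phi<-2$ [23]. The photon sphere is now exponentially unstable, yet it still carries charge $+1$. So a positive charge no longer implies stability.

## VI. Possible Observational Consequences

The construction in Section III also describes what a distant observer sees. The function $U\mapsto d(p,\Gamma(U))$ is continuous, vanishes at $U=0$, and is at least $U/(4R)$. It therefore takes every value $\theta+2\pi j>0$, where $\theta$ is the angle between $p$ and an observer at rest on $r=R$. Each corresponding maximizer lifts to a light ray from $p$ to that observer.

A flash at a late event thus produces infinitely many echoes, and the $j$th arrives within a Bondi time $4R(\theta+2\pi j)$. In geometric optics, and neglecting absorption, no accretion history allowed by (A1) and (A2) removes these higher-order images.

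## VII. Conclusions and Prospects

We have extended the existence theorem, the $3M$ bound and the counting rule for photon spheres to time-dependent spherical spacetimes. In the table, the first two rows and all radius bounds assume (A1) and (A2). The parities assume non-degeneracy.

| Category of spacetime | Existence | Mean radius | Number |
|---|---|---|---|
| Black hole, any time dependence | Unstable photon sphere through every late event | $\le3M_f$ | Not addressed |
| Horizonless, any time dependence | Not necessary | $\le3M_f$ | Not addressed |
| Periodic, Case I | At least one periodic photon sphere | $\le3M$ | $n$ odd, $w=-1$ |
| Periodic, Case II | Not necessary | $\le3M$ | $n$ even, $w=0$ |

Three questions remain open. We have not determined whether the sharp bound holds pointwise, as $\limsup r\le3M_f$. We have no counting rule without periodicity, and no time-dependent form of the alternation of stable and unstable photon spheres found in Ref. [7]. Finally, our methods rely on spherical symmetry, and the rotating case needs further ideas.

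## Appendix A: Demonstration of the Balance Law

Here $\nabla$, div and Hess refer to $g_2$, whose area element is $e^\beta du\,dr$. Use the orthonormal frame
$$
e_0=\frac{\partial_u}{\alpha},\qquad e_1=\frac{\nabla r}{\sqrt\mu}=-e_0+\sqrt\mu\,\partial_r .
$$
For $k=e_0+e_2$, Einstein's equations and the Ricci tensor of a warped product give
$$
8\pi T(k,k)=\mathrm{Ric}_{g_2}(e_0,e_0)-\frac2r\,\mathrm{Hess}\,r(e_0,e_0)+\frac{1-\operatorname{div}(r\nabla r)}{r^2}.
$$
Define
$$
W=\nabla_{e_0}e_0-(\operatorname{div}e_0)\,e_0=(\operatorname{div}e_1)\,e_1-(\operatorname{div}e_0)\,e_0 .
$$
The two-dimensional Raychaudhuri identity is $\mathrm{Ric}_{g_2}(e_0,e_0)=\operatorname{div}W$. Since $e_0(r)=0$, we also have $\mathrm{Hess}\,r(e_0,e_0)=-W(r)$. Therefore
$$
8\pi r^2T(k,k)=1-\operatorname{div}(r\nabla r-r^2W). \tag{18}
$$

Now $e^\beta\operatorname{div}e_0=\partial_u\mu^{-1/2}$ and $e^\beta\operatorname{div}e_1=\alpha_r-\partial_u\mu^{-1/2}$. Hence
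$$
e^\beta W=-\frac{\alpha_r}\alpha\,\partial_u+\left(\sqrt\mu\,\alpha_r+\frac{\mu_u}{2\mu}\right)\partial_r .
$$
Since $e^\beta\nabla r=-\partial_u+F\partial_r$, this gives
$$
e^\beta(r\nabla r-r^2W)=\left(r^2\frac{\alpha_r}\alpha-r\right)\partial_u+\left(Q-\frac{r^2\mu_u}{2\mu}\right)\partial_r .
$$
Take the coordinate divergence and use $\alpha_r/\alpha=\beta_r+\mu_r/(2\mu)$. The mixed derivatives of $\ln\mu$ cancel, leaving $\partial_uD+\partial_rQ$. Multiplying (18) by $e^\beta$ now gives (13).

As a check, the outgoing Vaidya metric has $\beta=0$ and $m=M(u)$, and both sides of (13) equal $1+2\dot M/\mu$.

## Appendix B: Demonstration of the Lemma

**An estimate on one shell.** Let $\varrho\ge240M_1$. Consider a time interval that begins at $r=\varrho$ with rapidity $\eta_0$, and during which $\varrho\le r\le2\varrho$. In (16) take $R_1=2\varrho$ and $\Lambda=1$, so that $c=8M_1\le r$.

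For $s\ge4M_1$, inequality (3) gives $D(u,s)\le4(sm)_s$. Hence $0\le I\le4M_1R_2\le22\varrho M_1$. Also $0\le\eta-y\le2M_1/\varrho$. Integrating (16), we obtain
$$
r^2\eta\ge\varrho^2(\eta_0-\varepsilon)+\frac{r^2-\varrho^2}2+J,\qquad \varepsilon=\frac{24M_1}{\varrho},\qquad J=\int2r\eta\dot r\,du\ge0. \tag{19}
$$

Suppose $\eta_0>\varepsilon$. Then (19) keeps $\eta$ above a positive constant. Since $F\ge1/(2e)$ by (4), the radius increases and reaches $2\varrho$ in finite time. Regard $J$ as a function of $r$, so that $J'=2r\eta$. Then (19) gives
$$
\left(\frac J{r^2}\right)'\ge\frac{2\varrho^2}{r^3}\left(\eta_0-\varepsilon-\frac12\right)+\frac1r .
$$
Integrating this and substituting back into (19) yields
$$
\eta\ge\eta_0-\varepsilon+\ln\frac r\varrho. \tag{20}
$$

**Iteration.** Suppose the photon of the Lemma reaches $2\rho$. Apply (19) with $\varrho=\rho$, starting from its last visit to $r=\rho$ before it first reaches $2\rho$. There $\eta_0\ge0$ and $\varepsilon\le1/10$. So it arrives at $2\rho$ with $\eta\ge7/20$.

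Now apply (20) successively with $\varrho=2\rho,4\rho,8\rho,\dots$. The corresponding values of $\varepsilon$ sum to at most $1/10$, so the condition $\eta_0>\varepsilon$ holds at every step. The radius increases without bound, with
$$
\eta\ge\frac14+\ln\frac r{2\rho}.
$$
By (7), the total Bondi time this takes is
$$
\int_{2\rho}^\infty\frac{2\,dr}{F(e^{2\eta}-1)}\le\frac{4e}{\sqrt e-1}\int_{2\rho}^\infty\left(\frac{2\rho}r\right)^2dr<\infty .
$$
Thus $r\to\infty$ at finite $u$. This contradicts the assumption that the photon is non-escaping. ∎
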